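\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage{hyperref}
\newtheorem{Tm}{Theorem}[section]
\newtheorem{La}[Tm]{Lemma}
\newtheorem{Pn}[Tm]{Proposition}
\newtheorem{Dn}[Tm]{Definition}
\newtheorem{Pb}[Tm]{Problem}
\newtheorem{Rk}[Tm]{Remark}
\newtheorem{Ex}[Tm]{Example}
\numberwithin{equation}{section}
\def\A{\mathbb A}
\def\B{\mathbb B}
\def\C{\mathbb C}
\def\D{\mathbb D}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\tr{\operatorname{tr}}
\title[Interpolating sequences]{Interpolating sequences for Hardy spaces of slice hyperholomorphic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the interpolating sequences for all the Hardy spaces $\mathbf H_p(\B)$, $0<p\le\infty$, of slice hyperholomorphic functions over the quaternions, the octonions and the Clifford algebras. A sequence is interpolating if and only if it is separated in the metric of the Hardy kernel and its projection to the complex plane is a union of two classical interpolating sequences. We also find the optimal order of the interpolation constant. The main tool is a trace inequality for unitary realizations. It gives a sharp estimate in the complex setting as well: for a contraction whose defect has rank $d$, every $\delta$-minimal family of finite dimensional invariant subspaces with spectra in the open disk is a Riesz family, with condition number at most a constant times $d\,\delta^{-1}\log(e/\delta)$. This is best possible in $d$ and $\delta$ simultaneously.
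\end{abstract}
\maketitle
\tableofcontents
\parindent 0cm

\section{Introduction}

Let $\rho(z,w)=|z-w|/|1-z\overline w|$ be the pseudo-hyperbolic distance in the open unit disk $\D$. Carleson \cite{carleson} proved that every bounded sequence of values can be interpolated at the points $\lambda_n$ by a bounded analytic function if and only if
\begin{equation}\label{eq:carleson}
\delta=\inf_n\prod_{m\ne n}\rho(\lambda_n,\lambda_m)>0.
\end{equation}
We call such $(\lambda_n)$ a {\sl Carleson sequence}. Shapiro and Shields \cite{ss} showed that the same condition governs interpolation in $H^p$, $1\le p<\infty$. The interpolation constant is at most of order $\delta^{-1}\log(e/\delta)$, and this order is attained; see \cite[Chapter VII]{garnett} and \cite{jones}.\\

We are concerned with the corresponding question for slice hyperholomorphic functions, that is, for power series $f(q)=\sum_{k\ge0}q^kf_k$ in the unit ball $\B$ of the quaternions. The octonions and the Clifford algebras will be treated at the same time, and $d$ stands for the real dimension of the algebra. Definitions are collected in Section 2.

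\begin{Pb}\label{pb}
Let $0<p\le\infty$. Describe the sequences $Z=(a_n)$ in $\B$ which are interpolating for $\mathbf H_p(\B)$, meaning that the equations $f(a_n)=w_n$ have a solution $f\in\mathbf H_p(\B)$ whenever
\[
\sum_n(1-|a_n|^2)|w_n|^p<\infty\quad(p<\infty),\qquad \sup_n|w_n|<\infty\quad(p=\infty).
\]
Estimate the least constant $M(Z)$ such that, for $p=\infty$, one can always achieve $\|f\|_\infty\le M(Z)\sup_n|w_n|$.
\end{Pb}

Several neighboring questions have been answered in the quaternionic case. Alpay, Colombo and Sabadini \cite{acs} introduced Blaschke products and solved the homogeneous interpolation problem with finitely many nodes. The finite Nevanlinna--Pick problem is solved in \cite{abcs}. The spaces $\mathbf H_p(\B)$ are studied in \cite{dgs}, their Carleson measures in \cite{sasa}, and the metric defined by the Hardy kernel in \cite{as}. The corona theorem and Wolff's ideal theorem are the subject of the recent papers \cite{cpsw,llz,xyy}. To our knowledge Problem \ref{pb} has remained open.\\

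The problem does not reduce to a single complex plane. Write $a=x+Iy$, with $y\ge0$ and $I=I_a$ an imaginary unit, and set $\lambda_a=x+iy\in\D$. Values can be freely assigned at two points with the same $\lambda_a$, and these determine the value at any third such point. Thus the numbers $\lambda_{a_n}$ need not be separated, while a product condition like \eqref{eq:carleson} on the mutual distances of the $a_n$ is not sufficient; see Example \ref{ex}. Our answer uses the distance of \cite{as}, which can be written as
\begin{equation}\label{eq:sigma}
\sigma(a,b)^2=\frac{1+\langle I_a,I_b\rangle}2\,\rho(\lambda_a,\lambda_b)^2+\frac{1-\langle I_a,I_b\rangle}2\,\rho(\lambda_a,\overline{\lambda_b})^2.
\end{equation}
It also uses the constant $\delta(Z)$ of uniform minimality of the reproducing kernels (Definition \ref{dn:delta}). For a finite set of quaternions $\delta(Z)=\min_n|B_n(a_n)|$, where $B_n$ is the Blaschke product associated with the points other than $a_n$.

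\begin{Tm}\label{tm:main}
For a sequence $Z=(a_n)$ in $\B$ and $0<p<\infty$, the following are equivalent:
\begin{enumerate}
\item $Z$ is interpolating for $\mathbf H_\infty(\B)$.
\item $Z$ is interpolating for $\mathbf H_p(\B)$.
\item $\delta(Z)>0$.
\item $\inf_{m\ne n}\sigma(a_m,a_n)>0$, and the indices can be divided into at most two classes, on each of which $(\lambda_{a_n})$ is a Carleson sequence.
\end{enumerate}
In this case, with $\delta=\delta(Z)$,
\begin{equation}\label{eq:M}
\frac1{2\delta}\le M(Z)\le\frac{1200\,d}{\delta}\log\frac{16}\delta .
\end{equation}
For every $0<\delta\le1/3$ there is a finite $Z$ with $\delta(Z)\ge\delta$ and $M(Z)\ge\frac2{5\delta}\log\frac1\delta$.
\end{Tm}

The proof rests on a result about contractions in complex Hilbert spaces. A family of nonzero subspaces $(\mathcal M_n)$ is called {\sl $\delta$-minimal} if
\begin{equation}\label{eq:minimal}
\Big\|\sum_mx_m\Big\|\ge\delta\|x_n\|
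\end{equation}
for every $n$ and every finitely supported choice of $x_m\in\mathcal M_m$. For a contraction $T$ we put
\[
\varphi_z(T)=(T-z)(1-\overline zT)^{-1},\qquad
\tau(T)=\sup_{z\in\D}\tr\big(1-\varphi_z(T)^*\varphi_z(T)\big).
\]
The identity
\[
1-\varphi_z(T)^*\varphi_z(T)=(1-|z|^2)(1-zT^*)^{-1}(1-T^*T)(1-\overline zT)^{-1}
\]
shows that $\varphi_z(T)$ is a contraction and that $\tau(T)\le\operatorname{rank}(1-T^*T)$.

\begin{Tm}\label{tm:riesz}
Let $T$ be a contraction with $\tau(T)\le\tau<\infty$, and let $\delta>0$. Let $(\mathcal M_n)$ be a $\delta$-minimal family of finite dimensional invariant subspaces, on which $T$ has its eigenvalues in $\D$. Then, for finitely supported $x_n\in\mathcal M_n$,
\begin{equation}\label{eq:riesz}
\frac{\delta^2}L\sum_n\|x_n\|^2\le\Big\|\sum_nx_n\Big\|^2\le L\sum_n\|x_n\|^2,\qquad L=800\,\tau\log\frac{16}\delta .
\end{equation}
For integer $\tau$ and $\delta\le1/3$, both bounds are optimal up to absolute constants.
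\end{Tm}

The closest earlier result is due to Treil \cite{treil}. Extending work of Vasyunin (see \cite{nikolski}), he proved that uniformly minimal families of invariant subspaces of a completely nonunitary contraction with finite defects are Riesz families. His subspaces may be infinite dimensional, and after complexification his theorem gives the equivalence of (2) and (3) for $p=2$. For vector-valued interpolation see also \cite{jpp}. The condition $\tau(T)<\infty$ comes from the work of Benamara and Nikolski \cite{bn} and of Kupin \cite{kupin}, where it is combined with linear growth of the resolvent. What Theorem \ref{tm:riesz} adds is the optimal dependence on both parameters, with no assumption on the resolvent or on the rank of the defect.\\

The method is taken from \cite{acs}. There, the solution of a Stein equation is completed to a unitary operator matrix, and realizations are built from isometric relations defined on reproducing kernels. We apply the first device to a sum of invariant subspaces. The determinant of a Schur complement of the unitary matrix is then a product over the subspaces, while its trace norm is bounded by a sum over them. Comparing the two produces the logarithm in \eqref{eq:riesz}. The second device gives the interpolating function.\\

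The remaining six sections are arranged as follows. Section 2 contains the preliminaries on slice hyperholomorphic functions. The trace inequality is proved in Section 3, and the estimate \eqref{eq:riesz} in Section 4. Section 5 deals with the geometric condition (4), and Section 6 with interpolation. The examples showing optimality are in Section 7.

\section{Slice hyperholomorphic Hardy spaces}

Let $\A$ be the algebra $\mathbb H$ of quaternions, the algebra $\mathbb O$ of octonions, or a Clifford algebra $\R_m$ with $m\ge2$. We regard $\A$ as a real Euclidean space of dimension $d$. The variable $q$ ranges over $\A$ in the first two cases, and over the paravectors in the third. In this space of variables, $\B$ is the open unit ball and $\mathbb S$ is the sphere of purely imaginary elements of norm one. We refer to \cite{css,gp} for the general theory.\\

For $I\in\mathbb S$, the operator $L_I$ of left multiplication by $I$ on $\A$ satisfies
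\begin{equation}\label{eq:clifford}
L_I^*=-L_I,\qquad L_IL_J+L_JL_I=-2\langle I,J\rangle\qquad(I,J\in\mathbb S).
\end{equation}
For $z=x+iy\in\C$ we write $z_I=x+yL_I$. The map $z\mapsto z_I$ is a homomorphism of real algebras, $(z_I)^*=(\overline z)_I$, and $|z_Iu|=|z||u|$ for $u\in\A$.\\

The slice hyperholomorphic functions in $\B$ are the convergent series
\[
f(q)=\sum_{k=0}^\infty q^kf_k=\sum_{k=0}^\infty(z^k)_If_k,\qquad q=x+Iy,\quad z=x+iy,\quad f_k\in\A .
\]
We denote by the corresponding capital letter the analytic function $F(z)=\sum_kz^kf_k$, with values in $\A\otimes\C\cong\C^d$. If $F(z)=\alpha+i\beta$ with $\alpha,\beta\in\A$, then $f(x\pm Iy)=\alpha\pm I\beta$. Hence
\begin{equation}\label{eq:stem}
|f(x+Iy)|^2+|f(x-Iy)|^2=2\|F(z)\|^2.
\end{equation}
For $0<p\le\infty$, the space $\mathbf H_p(\B)$ consists of the $f$ for which $F\in H^p(\D,\C^d)$. By \eqref{eq:stem} this agrees with the usual definition by integral means on slices. With $\|f\|_\infty=\sup_\B|f|$ we have
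\begin{equation}\label{eq:sup}
\|F\|_\infty\le\|f\|_\infty\le\sqrt2\,\|F\|_\infty .
\end{equation}
We view $\mathbf H_2(\B)$ as a real Hilbert space, with $\langle f,g\rangle=\sum_k\langle f_k,g_k\rangle$. Its complexification is $H^2(\D,\C^d)$. The backward shift $R_0$, defined by $(R_0f)_k=f_{k+1}$, has a defect of rank $d$, so that $\tau(R_0)\le d$.\\

A scalar analytic function $s$ in $\D$ is called {\sl real} if its Taylor coefficients are real. For such $s$, the product $s\star f$ is the function corresponding to $sF$, and
\begin{equation}\label{eq:star}
(s\star f)(a)=s(\lambda_a)_{I_a}f(a).
\end{equation}
Here and below $I_a$ is arbitrary when $a$ is real. An example is the Blaschke factor at a sphere, introduced in \cite{acs}:
\[
s_\lambda(z)=\frac{z-\lambda}{1-\overline\lambda z}\cdot\frac{z-\overline\lambda}{1-\lambda z}.
\]
Multiplication by $s_\lambda$ is an isometry of $\mathbf H_2(\B)$, and its range has real codimension $2d$. If ${\rm Im}\,\lambda\ge0$ and ${\rm Im}\,\mu\ge0$, then $\rho(\overline\lambda,\mu)\ge\rho(\lambda,\mu)$, and so
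\begin{equation}\label{eq:sphere}
\rho(\lambda,\mu)^2\le|s_\lambda(\mu)|\le\rho(\lambda,\mu).
\end{equation}

The normalized reproducing kernel at $a\in\B$ is the isometry $\iota_a:\A\to\mathbf H_2(\B)$ given by
\[
(\iota_au)(q)=\sqrt{1-|a|^2}\,\sum_{k=0}^\infty q^k(\overline a^{\,k}u).
\]
It satisfies
\[
\iota_a^*f=\sqrt{1-|a|^2}\,f(a),\qquad R_0\iota_a=\iota_a\,(\overline{\lambda_a})_{I_a}.
\]
Thus ${\rm ran}\,\iota_a$ is $R_0$-invariant, and on its complexification $R_0$ has the eigenvalues $\lambda_a$ and $\overline{\lambda_a}$. For a sequence $Z=(a_n)$ we abbreviate $\iota_{a_n},\lambda_{a_n},I_{a_n}$ to $\iota_n,\lambda_n,I_n$.

\begin{Dn}\label{dn:delta}
The number $\delta(Z)\in[0,1]$ is the largest $\delta$ for which the family $({\rm ran}\,\iota_n)$ satisfies \eqref{eq:minimal}.
\end{Dn}

The complexified subspaces satisfy \eqref{eq:minimal} with the same constant.

\begin{La}\label{la:two}
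For $a,b\in\B$, the operator $\iota_a^*\iota_b$ is $\sqrt{1-\sigma(a,b)^2}$ times an orthogonal operator.
\end{La}

\begin{proof}
Let $I=I_a$, $\lambda=\lambda_a$ and $\mu=\lambda_b$. Write $I_b=I\cos2t+J\sin2t$ with $J\in\mathbb S$ orthogonal to $I$. By \eqref{eq:clifford}, the assignment $i\mapsto L_I$, $j\mapsto L_J$ defines a representation $\pi$ of $\mathbb H$ with $\pi(h)^*\pi(h)=|h|^2$. For $g=\cos t+ij\sin t$ we have $L_{I_b}=\pi(gig^{-1})$. Therefore
\[
\iota_a^*\iota_b=\sqrt{(1-|\lambda|^2)(1-|\mu|^2)}\;\pi(hg^{-1}),
\]
where
\[
h=\sum_{k=0}^\infty\lambda^kg\,\overline\mu^{\,k}=\frac{\cos t}{1-\lambda\overline\mu}+\frac{\sin t}{1-\lambda\mu}\,ij .
\]
The two terms on the right are orthogonal. The claim now follows from \eqref{eq:sigma} and the identity $1-\rho(\lambda,\mu)^2=(1-|\lambda|^2)(1-|\mu|^2)|1-\lambda\overline\mu|^{-2}$.
\end{proof}

\begin{Rk}{\rm
Let $\A=\mathbb H$ and let $Z$ be finite. By \cite[Sections 5 and 6]{acs}, the functions vanishing at all $a_m$, $m\ne n$, form the range of the isometry $M_n:f\mapsto B_n\star f$, for a Blaschke product $B_n$. The Taylor coefficients of $M_n^*\iota_nu$ are $\sqrt{1-|a_n|^2}\;\overline{B_n(a_n)}\,\overline{a_n}^{\,k}u$. Hence the distance from $\iota_nu$ to the span of the other kernels is $|B_n(a_n)||u|$, and $\delta(Z)=\min_n|B_n(a_n)|$. For infinite $Z$ one takes the infimum over finite subsets. This formula is not needed in the proofs.}
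\end{Rk}

\section{Unitary realizations and a trace inequality}

In this section and the next one, all spaces are complex. We use $\|\cdot\|_{S_1}$ and $\|\cdot\|_{S_2}$ for the trace norm and the Hilbert--Schmidt norm.

\begin{Dn}
A $(\tau,\delta)$-system consists of a contraction $A$ in a finite dimensional Hilbert space $\mathscr K$, with eigenvalues in $\D$ and $\tau(A)\le\tau$, together with a $\delta$-minimal family of invariant subspaces $\mathcal M_1,\ldots,\mathcal M_N$ which span $\mathscr K$. Here $0<\delta\le1$.
\end{Dn}

We write $A_n=A|_{\mathcal M_n}$. The projection $P_n$ onto $\mathcal M_n$ along the other subspaces commutes with $A$, and \eqref{eq:minimal} says that $\|P_n\|\le1/\delta$. Each of the following operations produces a new $(\tau,\delta)$-system:
\begin{enumerate}
\item[(a)] Discarding some of the $\mathcal M_n$, replacing the others by nonzero invariant subspaces of them, and restricting $A$ to the span. Indeed, the defect of a restriction is a compression of the defect.
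\item[(b)] Replacing $A$ by $\varphi_z(A)$. Indeed, $\varphi_w\circ\varphi_z$ is a unimodular multiple of some $\varphi_{w'}$.
\item[(c)] Replacing $A$ by $A^*$ and $P_n$ by $P_n^*$. Indeed, $\varphi_z(A^*)=\varphi_{\overline z}(A)^*$ and $\dim\mathscr K<\infty$.
\end{enumerate}
Let $E_n$ and $E_n'$ be the orthogonal projections onto ${\rm ran}\,P_n$ and ${\rm ran}\,P_n^*$. Then
\begin{equation}\label{eq:EPE}
P_n=E_nP_nE_n'.
\end{equation}

\begin{Pn}\label{pn:trace}
In a $(\tau,\delta)$-system, assume that $|\det A_n|\ge\eta>0$ for all $n$. Then
\[
\sum_n\log\frac1{|\det A_n|^2}\le9\,\tau\log\frac4{\delta\eta}.
\]
\end{Pn}

\begin{proof}
Put $\ell_n=-\log|\det A_n|^2$, $\ell=\sum_n\ell_n$ and $y=1/(\delta\eta)\ge1$. The argument has three steps.\\

STEP 1: {\sl There are an operator $D$, with singular values $e^{-x_k}$, $x_k\ge0$, and operators $B,C$ such that}
\begin{equation}\label{eq:schur}
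(D^*)^{-1}-D=-CA^{-1}B,\qquad 2\sum_kx_k=\ell,\qquad\sum_k(1-e^{-2x_k})\le\tau .
\end{equation}

Choose $C:\mathscr K\to\C^r$ satisfying the Stein equation
\begin{equation}\label{eq:stein}
1-A^*A=C^*C.
\end{equation}
The column with entries $A$ and $C$ is isometric, and so is the first column of a unitary operator
\[
U=\begin{pmatrix}A&B\\C&D\end{pmatrix}:\ \mathscr K\oplus\C^r\longrightarrow\mathscr K\oplus\C^r.
\]
Both $U$ and $A$ are invertible. Hence the Schur complement $D-CA^{-1}B$ is invertible, and its inverse is the lower right entry $D^*$ of $U^{-1}=U^*$. This is the first formula. It gives $1=|\det U|=|\det A|/|\det D|$, and the second formula follows since $\det A=\prod_n\det A_n$. Finally, $\tr(1-DD^*)=\tr CC^*=\tr(1-A^*A)\le\tau$.\\

STEP 2: {\sl We have $2\sum_k\sinh x_k\le y\ell$.}\\

Let $s_j$ be the singular values of $A_n$. They lie in $[\eta,1]$, and $\sum_j(1-s_j^2)\le\ell_n$. By \eqref{eq:stein},
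\[
\|CA^{-1}E_n\|_{S_2}^2=\sum_j(s_j^{-2}-1)\le\eta^{-2}\ell_n .
\]
The restriction $A_n'$ of $A^*$ to ${\rm ran}\,P_n^*$ has determinant $\overline{\det A_n}$. Since $BB^*=1-AA^*$, we get in the same way
\[
\|E_n'B\|_{S_2}^2=\tr\big(1-(A_n')^*A_n'\big)\le\ell_n .
\]
Now use $\sum_nP_n=1$ and \eqref{eq:EPE}:
\[
\|CA^{-1}B\|_{S_1}\le\sum_n\|CA^{-1}E_n\|_{S_2}\,\|P_n\|\,\|E_n'B\|_{S_2}\le y\ell .
\]
The singular values of $(D^*)^{-1}-D$ are $2\sinh x_k$, and the claim follows from \eqref{eq:schur}.\\

STEP 3: {\sl We compare the two sums.}\\

Let $x_*=2\log(4y)$. For $x\ge x_*$ we have $(\sinh x)/x\ge\cosh(x/2)\ge2y$. For $0\le x\le x_*$, concavity gives $1-e^{-2x}\ge(1-e^{-2x_*})x/x_*$, and $e^{-2x_*}\le1/256$. Thus, for all $x\ge0$,
\[
x\le\frac{\sinh x}{2y}+\frac{256}{255}\,x_*(1-e^{-2x}).
\]
Summing over the $x_k$ we obtain $\ell/2\le\ell/4+\frac{256}{255}x_*\tau$, whence $\ell\le9\tau\log(4y)$.
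\end{proof}

The lower bound on the determinants can be removed. Let $\theta_n$ be the finite Blaschke product whose zeros are the conjugates of the eigenvalues of $A_n$, repeated according to algebraic multiplicity. Then $|\theta_n(z)|=|\det\varphi_{\overline z}(A_n)|$.

\begin{Pn}\label{pn:sum}
In every $(\tau,\delta)$-system,
\[
\sum_n\big(1-|\theta_n(z)|^2\big)\le72\,\tau\log\frac{16}\delta,\qquad z\in\D .
\]
\end{Pn}

\begin{proof}
By (b) we may take $z=0$. Consider first the indices $n$ for which $A_n$ has an eigenvalue $\mu_n$ with $|\mu_n|\le1/2$. Keep only these indices, replace $\mathcal M_n$ by the span of an eigenvector for $\mu_n$, and apply (b) with $z=4/5$. The new determinants have moduli $\rho(\mu_n,4/5)\in[1/2,13/14]$. Each of them contributes at least $2\log(14/13)\ge1/7$ to the sum in Proposition \ref{pn:trace}. So there are at most $63\,\tau\log(8/\delta)$ such indices.\\

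For the other indices, all eigenvalues of $A_n$ have modulus greater than $1/2$. If $|\det A_n|\ge1/4$, set $\widetilde A_n=A_n$. Otherwise take a complete flag of invariant subspaces of $A_n$. Along this flag the modulus of the determinant is multiplied at each step by a factor greater than $1/2$. Hence some restriction $\widetilde A_n$ has $1/4\le|\det\widetilde A_n|\le1/2$. In both cases
\[
1-|\det A_n|^2\le\log\frac1{|\det\widetilde A_n|^2}.
\]
By (a) and Proposition \ref{pn:trace} with $\eta=1/4$, these indices contribute at most $9\tau\log(16/\delta)$.
\end{proof}

\section{Riesz families of invariant subspaces}

For a finite Blaschke product $\theta$, let $\Pi_\theta$ be the orthogonal projection of the scalar Hardy space $H^2$ onto $\mathscr H(\theta)=H^2\ominus\theta H^2$. The next lemma is a known embedding theorem; see \cite{nikolski}. To keep track of the constant we include a proof, which uses Uchiyama's device in the manner of \cite{treil2}.

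\begin{La}\label{la:embed}
Let $\theta_1,\ldots,\theta_N$ be finite Blaschke products with $\sum_n(1-|\theta_n|^2)\le S$ in $\D$, where $S>0$. Then
\[
\sum_n\|\Pi_{\theta_n}f\|^2\le4eS\|f\|^2,\qquad f\in H^2.
\]
Equivalently, $\|\sum_nh_n\|^2\le4eS\sum_n\|h_n\|^2$ for $h_n\in\mathscr H(\theta_n)$.
\end{La}

\begin{proof}
Let $d\nu=\frac2\pi\log\frac1{|z|}\,dx\,dy$, and integrate on the unit circle $\T$ with respect to normalized arc length. Green's formula reads
\[
\int_\T V-V(0)=\int_\D\partial\overline\partial V\,d\nu .
\]
Set $\theta=(\theta_n)$ and $u=1-S^{-1}\sum_n(1-|\theta_n|^2)$. Then $0\le u\le1$ and $\partial\overline\partial u=\|\theta'\|^2/S$. For a vector-valued function $h$ analytic near $\overline\D$,
\[
\partial\overline\partial\big(e^u\|h\|^2\big)=e^u\big(\|h\|^2\,\partial\overline\partial u+\|h'+h\,\partial u\|^2\big)\ge\|h\|^2\|\theta'\|^2/S .
\]
Green's formula, applied to $e^u\|h\|^2$ and to $\|h\|^2$, therefore gives
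\begin{equation}\label{eq:green}
\int_\D\|h\|^2\|\theta'\|^2d\nu\le eS\|h\|_{H^2}^2,\qquad\int_\D\|h'\|^2d\nu\le\|h\|_{H^2}^2 .
\end{equation}
It suffices to treat a polynomial $f$. On $\T$ we can write $\overline{\theta_n}\,\Pi_{\theta_n}f=\overline{g_n}$, where $g_n$ is rational, analytic near $\overline\D$, and vanishes at $0$. Let $g=(g_n)$. By Green's formula, the Cauchy--Schwarz inequality and \eqref{eq:green},
\[
\|g\|_{H^2}^2=\sum_n\int_\T fg_n\overline{\theta_n}=\sum_n\int_\D(f'g_n+fg_n')\overline{\theta_n'}\,d\nu\le2\sqrt{eS}\,\|f\|_{H^2}\|g\|_{H^2}.
\]
Since $\|g\|_{H^2}^2=\sum_n\|\Pi_{\theta_n}f\|^2$, the first inequality follows. The second one is its adjoint form.
\end{proof}

Since $4e\cdot72<800$, Proposition \ref{pn:sum} and Lemma \ref{la:embed} show that, in every $(\tau,\delta)$-system,
\begin{equation}\label{eq:bessel}
\Big\|\sum_nh_n\Big\|^2\le L\sum_n\|h_n\|^2,\qquad h_n\in\mathscr H(\theta_n),
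\end{equation}
with $L$ as in \eqref{eq:riesz}. Moreover $\mathscr H(\theta_n)=\ker\chi_n(R_0)$, where $\chi_n$ is the characteristic polynomial of $A_n$. Hence, for a linear map $W:\mathscr K\to H^2$,
\begin{equation}\label{eq:intertwine}
WA=R_0W\quad\Longrightarrow\quad W\mathcal M_n\subset\mathscr H(\theta_n)\ \text{ for all }n.
\end{equation}

\begin{proof}[Proof of the estimate in Theorem \ref{tm:riesz}]
Restricting $T$ to the span of finitely many $\mathcal M_n$, we obtain a $(\tau,\delta)$-system. Let $C$ be as in \eqref{eq:stein}. Since $A^k\to0$, the map
\[
x\longmapsto C(1-zA)^{-1}x
\]
is an isometry from $\mathscr K$ into $H^2(\D,\C^r)$, and it intertwines $A$ with $R_0$. By \eqref{eq:intertwine} we can apply \eqref{eq:bessel} to each of its $r$ coordinates. Adding the results gives the upper bound in \eqref{eq:riesz}.\\

By (c), the upper bound also holds for the subspaces ${\rm ran}\,P_n^*$. In adjoint form it reads $\sum_n\|E_n'x\|^2\le L\|x\|^2$. In view of \eqref{eq:EPE},
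\[
\sum_n\|P_nx\|^2\le\delta^{-2}\sum_n\|E_n'x\|^2\le L\delta^{-2}\|x\|^2,
\]
which is the lower bound.
\end{proof}

\section{The geometry of uniformly minimal sequences}

We return to the setting of Section 2. We shall use twice the following consequence of the inequality $-\log t\le(1-t)/t$: if $0<r\le\rho_m\le1$, then
\begin{equation}\label{eq:product}
\prod_m\rho_m^2\ge\exp\Big(-r^{-2}\sum_m(1-\rho_m^2)\Big).
\end{equation}

\begin{La}\label{la:three}
Let $\delta=\delta(Z)>0$. For each $n$ there is at most one $m\ne n$ with $\rho(\lambda_m,\lambda_n)<\delta/2$.
\end{La}

\begin{proof}
Suppose that there are two such indices, $l$ and $m$. The ranges of $\iota_l,\iota_m,\iota_n$ span a space of dimension $3d$, while $s_{\lambda_n}\star\mathbf H_2(\B)$ has codimension $2d$. So there is a nonzero function
\[
f=\iota_lu_l+\iota_mu_m+\iota_nu_n=s_{\lambda_n}\star g,\qquad\|g\|=\|f\|.
\]
We have $|u_j|\le\|f\|/\delta$. By \eqref{eq:star} and \eqref{eq:sphere}, $|\iota_j^*f|\le\rho(\lambda_j,\lambda_n)\|f\|$. Therefore
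\[
\|f\|^2=\sum_{j\in\{l,m,n\}}\langle u_j,\iota_j^*f\rangle\le\frac{\rho(\lambda_l,\lambda_n)+\rho(\lambda_m,\lambda_n)}\delta\,\|f\|^2<\|f\|^2,
\]
a contradiction.
\end{proof}

\begin{Pn}\label{pn:geometry}
Conditions $(3)$ and $(4)$ of Theorem \ref{tm:main} are equivalent.
\end{Pn}

\begin{proof}
Assume that $\delta=\delta(Z)>0$. By Lemma \ref{la:two}, the distance from $\iota_nu$ to ${\rm ran}\,\iota_m$ is $\sigma(a_m,a_n)|u|$. Hence $\sigma(a_m,a_n)\ge\delta$ for $m\ne n$. Any finite number of the complexified spaces ${\rm ran}\,\iota_n$ form a $(d,\delta)$-system for $R_0$, in which $\theta_n(\lambda_n)=0$. Proposition \ref{pn:sum} gives
\begin{equation}\label{eq:S}
S:=\sup_{z\in\D}\sum_n\big(1-\rho(z,\lambda_n)^2\big)<\infty .
\end{equation}
By Lemma \ref{la:three}, the pairs $\{m,n\}$ with $m\neq n$ and $\rho(\lambda_m,\lambda_n)<\delta/2$ are disjoint. Put one member of each pair in a first class, and all other indices in a second class. Within each class the distances are at least $\delta/2$, and \eqref{eq:carleson} follows from \eqref{eq:product} and \eqref{eq:S}.\\

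Conversely, assume (4). The bound \eqref{eq:S} holds for every Carleson sequence \cite[Chapter VII]{garnett}, and so for $(\lambda_n)$. Choose $r>0$ such that the distances within each class are at least $2r$. By the triangle inequality, for each $n$ there is at most one $n'\ne n$ with $\rho(\lambda_n,\lambda_{n'})<r$.\\

Let $x=\sum_{m\in\Lambda}\iota_mu_m$, where $\Lambda$ is finite, $n\in\Lambda$ and $|u_n|=1$. Let $s$ be the product of the $s_{\lambda_m}$ over those $m\in\Lambda$ for which $\rho(\lambda_m,\lambda_n)\ge r$. By \eqref{eq:sphere} and \eqref{eq:product}, $|s(\lambda_n)|\ge e^{-S/r^2}$. Choose the unit vector $u$ with $s(\lambda_n)_{I_n}u=|s(\lambda_n)|u_n$. If $n'$ exists, put
\[
g=\iota_nu-\iota_{n'}\iota_{n'}^*\iota_nu,\qquad\sigma=\sigma(a_n,a_{n'}),
\]
so that $g(a_{n'})=0$. Otherwise put $g=\iota_nu$ and $\sigma=1$. By Lemma \ref{la:two}, $\iota_n^*g=\sigma^2u$ and $\|g\|=\sigma$. The function $s\star g$ has norm $\sigma$ and vanishes at $a_m$ for all $m\in\Lambda\setminus\{n\}$. Thus
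\[
\sigma\|x\|\ge\langle x,s\star g\rangle=\sigma^2|s(\lambda_n)| .
\]
It follows that $\delta(Z)\ge e^{-S/r^2}\inf_{m\ne n}\sigma(a_m,a_n)>0$.
\end{proof}

\section{Construction of the interpolating functions}

\begin{Pn}\label{pn:upper}
If $\delta=\delta(Z)>0$, then $Z$ is interpolating for $\mathbf H_\infty(\B)$, and the upper bound in \eqref{eq:M} holds.
\end{Pn}

\begin{proof}
Let $|w_n|\le1$, and put $L=800\,d\log(16/\delta)$ and $\gamma=L/\delta$. By \eqref{eq:sup} it is enough to find a solution with $\|F\|_\infty\le\gamma$. By Montel's theorem we may assume that $Z$ is finite. Let $\mathscr K$ be the real span of the ranges of the $\iota_n$, and put $A=R_0|_{\mathscr K}$ and $Cx=x(0)$. Then $A^k\to0$ and $1-A^*A=C^*C$. We divide the construction into three steps.\\

STEP 1: {\sl The data define a contraction which commutes with the backward shifts.}\\

Define $W$, from $\mathscr K$ to the real functions in $H^2$, by
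\[
(W\iota_nu)(z)=\frac1\gamma\sum_{k=0}^\infty z^k\big\langle(\iota_nu)_k,w_n\big\rangle .
\]
This is well defined because the sum of the ranges is direct. Clearly $WA=R_0W$ and $\|W\iota_nu\|\le|u|/\gamma$. We apply \eqref{eq:intertwine}, \eqref{eq:bessel} and \eqref{eq:riesz} to the complexified system. For $x=\sum_n\iota_nu_n$ this gives
\[
\|Wx\|^2\le\frac L{\gamma^2}\sum_n|u_n|^2\le\frac{L^2}{\gamma^2\delta^2}\|x\|^2=\|x\|^2.
\]

STEP 2: {\sl Let $\Delta=(1-W^*W)^{1/2}$ and $Yx=(Wx)(0)$. The relation
\[
\left\{\left(\begin{pmatrix}\Delta Ax\\Cx\end{pmatrix},\begin{pmatrix}\Delta x\\Yx\end{pmatrix}\right):\ x\in\mathscr K\right\}
\]
between $\mathscr K\oplus\A$ and $\mathscr K\oplus\R$ is isometric.}\\

Indeed,
\[
\|\Delta x\|^2-\|\Delta Ax\|^2=\big(\|x\|^2-\|Ax\|^2\big)-\big(\|Wx\|^2-\|R_0Wx\|^2\big)=|Cx|^2-|Yx|^2 .
\]
So the relation is the graph of an isometry. Extend it by zero on the orthogonal complement of its domain. We obtain a contraction
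$\left(\begin{smallmatrix}\mathbf a&\mathbf b\\\mathbf c&\mathbf d\end{smallmatrix}\right)$ such that
\begin{equation}\label{eq:relation}
\Delta=\mathbf a\Delta A+\mathbf bC,\qquad Y=\mathbf c\Delta A+\mathbf dC .
\end{equation}

STEP 3: {\sl The transfer function of this contraction solves the problem.}\\

After complexification, the row-valued function
\[
\Phi(z)=\mathbf d+z\mathbf c(1-z\mathbf a)^{-1}\mathbf b=\sum_{k=0}^\infty z^k\Phi_k
\]
is contractive in $\D$. To see this, note that with $\xi=(1-z\mathbf a)^{-1}\mathbf bu$ the contraction sends $(z\xi,u)$ to $(\xi,\Phi(z)u)$. Each $\Phi_k$ is a real functional on $\A$, and we write $\gamma\Phi_k=\langle\,\cdot\,,f_k\rangle$. Then $f(q)=\sum_kq^kf_k$ satisfies $\|F\|_\infty\le\gamma$.\\

Iterating the first equation in \eqref{eq:relation} gives $\Delta=\sum_k\mathbf a^k\mathbf bCA^k$. The second one then becomes $Y=\sum_k\Phi_kCA^k$. Since $CA^kx$ is the $k$-th Taylor coefficient of $x$, this means that $\gamma Yx=\langle x,f\rangle$. Taking $x=\iota_nu$ we get $\langle u,w_n\rangle=\langle u,f(a_n)\rangle$ for all $u\in\A$. Hence $f(a_n)=w_n$.
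\end{proof}

The converse direction rests on the following lemma.

\begin{La}\label{la:dual}
Assume that for every $n$ and every unit vector $v\in\A$ there is a function $g$ with
\[
\|G\|_\infty\le M,\qquad\langle g(a_n),v\rangle\ge1,\qquad g(a_m)=0\quad(m\ne n).
\]
Then $\delta(Z)\ge1/(2M)$.
\end{La}

\begin{proof}
Let $x=\sum_m\iota_mu_m$ be a finite sum with $|u_n|=1$. Put $\lambda=\lambda_n$ and $t=1-|\lambda|^2$. The real function $s(z)=\sum_k{\rm Re}(\lambda^k)z^k$ satisfies
\[
\|s\|_{H^2}\le t^{-1/2},\qquad|s(\lambda)|\ge\frac12\,{\rm Re}\Big(\frac1{1-|\lambda|^2}+\frac1{1-\lambda^2}\Big)\ge\frac1{2t}.
\]
Choose $v$ with $s(\lambda)_{I_n}v=|s(\lambda)|u_n$, and let $g$ be as in the statement. Then
\[
Mt^{-1/2}\|x\|\ge\langle x,s\star g\rangle=t^{1/2}|s(\lambda)|\,\langle v,g(a_n)\rangle\ge\tfrac12t^{-1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the equivalences and of \eqref{eq:M} in Theorem \ref{tm:main}]
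If (1) holds, then $M(Z)$ is finite by the open mapping theorem. Lemma \ref{la:dual} then gives (3) and the lower bound in \eqref{eq:M}. In view of Propositions \ref{pn:geometry} and \ref{pn:upper}, conditions (1), (3) and (4) are equivalent and \eqref{eq:M} holds. Condition (2) is added in two steps.\\

STEP 1: {\sl Conditions $(1)$ and $(4)$ imply $(2)$.}\\

Let $\sum_n(1-|a_n|^2)|w_n|^p<\infty$. Apply the Shapiro--Shields theorem in $H^2$ to each of the two classes in (4). We obtain $h_1,h_2\in H^2$ with $h_j(\lambda_n)=|w_n|^{p/2}$ for $n$ in the $j$-th class. Let $s\in H^p$ be the outer function with $s(0)>0$ and
\[
|s(z)|^{p/2}=1+\sum_{j=1}^2\big(|h_j(z)|+|h_j(\overline z)|\big),\qquad z\in\T .
\]
Its boundary modulus is symmetric, so $s$ is real. Since $s$ is outer, $|s|^{p/2}\ge|h_j|$ in $\D$, and thus $|s(\lambda_n)|\ge|w_n|$. By (1) there is a bounded $g$ with $g(a_n)=(1/s(\lambda_n))_{I_n}w_n$. The function $s\star g$ belongs to $\mathbf H_p(\B)$ and takes the values $w_n$.\\

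STEP 2: {\sl Condition $(2)$ implies $(3)$.}\\

The functions $f\in\mathbf H_p(\B)$ with $\sum_n(1-|a_n|^2)|f(a_n)|^p<\infty$ form a complete space for the graph quasi-norm. Restriction to $Z$ maps this space onto the weighted $\ell^p$ space. By the open mapping theorem there is a constant $K$ with the following property: for each $n$ and each unit vector $v$, some $f$ satisfies
\[
f(a_n)=v,\qquad f(a_m)=0\quad(m\ne n),\qquad\|F\|_{H^p}^p\le K(1-|a_n|^2).
\]
Consider the Carath\'eodory function
\[
\psi(z)=\frac1{2\pi}\int_0^{2\pi}\frac{e^{it}+z}{e^{it}-z}\,\|F(e^{it})\|^p\,dt .
\]
It is real, because $\|F(\overline z)\|=\|F(z)\|$. Moreover ${\rm Re}\,\psi\ge\|F\|^p$ in $\D$, and $|\psi(\lambda_n)|\le4K$. Fix $\varepsilon>0$, depending only on $K$ and $p$, such that ${\rm Re}\,(1+\xi)^{-1/p}\ge1/2$ for $|\xi|\le4K\varepsilon$. Then
\[
g=2(1+\varepsilon\psi)^{-1/p}\star f
\]
satisfies the hypotheses of Lemma \ref{la:dual} with $M=2\varepsilon^{-1/p}$.
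\end{proof}

\begin{Ex}\label{ex}{\rm
Let $\A=\mathbb H$ and $r_n=1-2^{-n}$, $n\ge1$. The points $ir_n$ and $jr_n$ together satisfy (4). They form an interpolating sequence, although every complex projection occurs twice. Now adjoin the points $kr_n'$, where $r_n'=r_n+4^{-n}$. By \eqref{eq:sigma} the enlarged sequence is still $\sigma$-separated, and $\sigma(a,b)\ge\rho(\lambda_a,\lambda_b)$. So \eqref{eq:product} gives
\[
\inf_n\prod_{m\ne n}\sigma(a_n,a_m)>0,
\]
which is the literal analog of \eqref{eq:carleson}. But $\rho(ir_n,ir_n')\to0$, and by Lemma \ref{la:three} the enlarged sequence is not interpolating.}
\end{Ex}

\section{Optimality of the estimates}

It remains to prove the last assertions of Theorems \ref{tm:main} and \ref{tm:riesz}. As in the classical case, we start from equally spaced points on a circle.\\

Let $0<\delta\le1/3$, and let $N$ be the largest integer with $2^{(N+3)/2}/N\le1/\delta$. Then $N\ge2$ and $2^{(N+4)/2}>(N+1)/\delta$. This implies $N+1>2\log_2(1/\delta)$, and consequently
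\begin{equation}\label{eq:N}
2^{(N-1)/2}>\frac{N+1}{2^{5/2}\,\delta}>\frac1{2\delta}\log\frac1\delta .
\end{equation}
Put $r=2^{-1/2}$ and $\omega=e^{2\pi i/N}$, and let $k_j(z)=(1-zr\overline\omega^{\,j})^{-1}$ for $0\le j<N$. The Gram matrix of the $k_j$ in $H^2$ is circulant, and its eigenvalues are proportional to $1,2^{-1},\ldots,2^{-(N-1)}$.\\

For a basis with Gram matrix $G$, the $j$-th coordinate projection has squared norm $G_{jj}(G^{-1})_{jj}$. When $G$ is circulant, this is the mean of the eigenvalues times the mean of their reciprocals. Hence the coordinate projections of the basis $(k_j)$ have norm at most
\begin{equation}\label{eq:proj}
\frac{2^{(N+1)/2}}N\le\frac1{2\delta}.
\end{equation}

\begin{Pn}
For every positive integer $\tau$ there is a $\delta$-minimal family of one-dimensional $R_0$-invariant subspaces of $H^2(\D,\C^\tau)$ whose best constants $\alpha,\beta$ in
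\[
\alpha\sum_n\|x_n\|^2\le\Big\|\sum_nx_n\Big\|^2\le\beta\sum_n\|x_n\|^2
\]
satisfy $\sqrt{\beta/\alpha}\ge\frac\tau{2\delta}\log\frac1\delta$. In particular, both bounds in \eqref{eq:riesz} are optimal up to absolute constants.
\end{Pn}

\begin{proof}
If $\tau\ge2$, choose a basis $(v_l)$ of $\C^\tau$ whose Gram matrix is circulant, with eigenvalues $\tau,1/\tau,1,\ldots,1$. Its coordinate projections have norm at most $2$. If $\tau=1$, take $v_1=1$. The functions $k_jv_l$ are eigenvectors of $R_0$, and all have the same norm. Their Gram matrix is the tensor product of the two Gram matrices. So their spans form a $\delta$-minimal family by \eqref{eq:proj}, and $\beta/\alpha=\tau^22^{N-1}$. The first assertion follows from \eqref{eq:N}.\\

By \eqref{eq:riesz}, the numbers $L/\beta$ and $\alpha L/\delta^2$ are both at least $1$. We have just shown that their product is bounded by an absolute constant. Hence so is each of them.
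\end{proof}

\begin{Pn}
There is a finite set $Z\subset\B$ with $\delta(Z)\ge\delta$ and $M(Z)\ge\frac2{5\delta}\log\frac1\delta$.
\end{Pn}

\begin{proof}
Fix $I\in\mathbb S$, and let
\[
a_j=r\big(\cos(2\pi j/N)+I\sin(2\pi j/N)\big),\qquad0\le j<N.
\]
The complex structure $L_I$ identifies $\mathbf H_2(\B)$ with $H^2(\D,\C^{d/2})$, and ${\rm ran}\,\iota_j$ with $k_j\C^{d/2}$. So $\delta(Z)\ge\delta$ by \eqref{eq:proj}.\\

Let $u\in\A$ be a unit vector, and let $f$ be a bounded function with $f(a_j)=(\omega^{-j})_Iu$ for all $j$. Then
\[
u=\frac1N\sum_{j=0}^{N-1}(\omega^j)_If(a_j)=\sum_{m=1}^\infty r^{mN-1}f_{mN-1}.
\]
By the Cauchy--Schwarz inequality and \eqref{eq:N},
\[
\|f\|_\infty\ge\|f\|_{\mathbf H_2(\B)}\ge2^{(N-1)/2}\sqrt{1-2^{-N}}\ge\frac{\sqrt3}{4\delta}\log\frac1\delta\ge\frac2{5\delta}\log\frac1\delta .\qedhere
\]
\end{proof}

\end{document}
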